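\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ovl}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Md}{\mathcal M^*_d}
\newcommand{\sm}{\setminus}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\Pin}{\Phi^{\mathrm{in}}}
\newcommand{\Pout}{\Phi^{\mathrm{out}}}

\title{Multicorns Contain Few Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

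\begin{document}

\maketitle

\section{Introduction}

Fix a degree $d\ge2$. The parameters $c$ for which the antipolynomial $p_c(z)=\ovl z^d+c$ has connected Julia set form the \emph{multicorn} $\Md$, known for $d=2$ as the \emph{tricorn}. Nakane \cite{Nakane} showed that it is connected. Milnor's pictures \cite{MilnorCubics} suggested that it is not path connected, and Hubbard and Schleicher \cite{HS} proved this: the ``umbilical cord'' of a hyperbolic component of odd period oscillates instead of landing, provided that the component is prime and not real. Inou and Mukherjee \cite{IM} proved the same for all non-real components of odd period. To our knowledge, theirs is the strongest result about paths in multicorns.

These theorems exhibit countably many places that no path can cross. They do not say which paths remain: for instance, whether a Misiurewicz point or a typical boundary point lies on any arc, or which hyperbolic components of even period can be reached from the origin. In the Mandelbrot set, any two parameters that are at most finitely renormalizable are joined by an arc (see \cite[Theorem~5.6]{Fibers}). We will see that multicorns are at the opposite extreme.

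Some paths are easy to find. For even $d$, the real line and its rotations by $(d+1)$-st roots of unity meet $\Md$ in segments, which we call the \emph{axes}. There are also paths within \emph{clusters}. A cluster is either a little Multibrot set, on which an even iterate is renormalizable, or else the closure of a hyperbolic component of odd period together with the little Multibrot sets that bifurcate from it (see Definition~\ref{Def:Clusters} for a dynamical description).

\medskip
\emph{Overview of Paper and Results}.
Our main result, Theorem~\ref{Thm:Main}, says that there are essentially no other paths: \emph{every non-constant path in $\Md$ that avoids the axes lies in a single cluster, or in a single combinatorial class of infinitely renormalizable maps}. In particular, a parameter outside of the axes and the clusters that is at most finitely renormalizable is a path component by itself (Corollary~\ref{Cor:Points}). Moreover, \emph{almost every parameter ray lands at a point that lies on no non-constant path in $\Md$} (Theorem~\ref{Thm:AlmostEvery}).

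The proof uses one invariant: the set of \emph{flips}, which are the pairs of dynamic rays that land together and are interchanged by an odd iterate. We introduce them in Section~\ref{Sec:RayPairs} and construct many of them in Section~\ref{Sec:Approx}. In Section~\ref{Sec:Gaps} we show that the flips determine the whole rational lamination, except within clusters. In Section~\ref{Sec:Perturbations} we show that a path can gain or lose a flip only on the axes. The results are combined in Section~\ref{Sec:Paths}, and Section~\ref{Sec:Further} explains what remains open.

\medskip
\emph{Relations to Earlier Work}.
We use two deep results without proof: the theorem of Inou and Mukherjee (Theorem~\ref{Thm:IM}) and the rigidity theorem of Kozlovski and van Strien (Theorem~\ref{Thm:KvS}). The transfer of Ecalle heights from the dynamical plane to parameter space in Section~\ref{Sec:Perturbations} is the method of \cite{HS}, developed further in \cite{IMrays}. Our language of sectors and gaps comes from the work of Thurston \cite{Thurston}, Milnor \cite{MilnorOrbits} and Kiwi \cite{Kiwi}, and from Mukherjee \cite{Mukherjee} in the antiholomorphic case. The closing lemma is the classical construction of periodic orbits near a homoclinic one. Proposition~\ref{Prop:Odd} is modeled on the fact that a unimodal interval map without odd periods greater than one is renormalizable with period two, apart from trivial cases.

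\section{Antiholomorphic Dynamics and Ray Pairs}
\label{Sec:RayPairs}

We write $f=p_c$, with iterates $f^n$, critical value $v=c$, filled Julia set $K$ and Julia set $J$. The map $f$ sends the dynamic ray at angle $t\in\T=\R/\Z$ to the ray at angle $\sigma(t)=-dt$. The \emph{parameter ray} $R(\theta)$ consists of the $c\notin\Md$ for which $v$ is on the dynamic ray at angle $\theta$; it is a curve that accumulates on a connected subset of $\partial\Md$ \cite{Nakane}.

We call $c$ \emph{admissible} if $c\in\Md$ or if $c\in R(\theta)$ with $\theta$ irrational. All parameters will be admissible. We need the following known facts; all but the fourth are statements about the polynomial $f^2$.

\begin{itemize}
\item[(F1)] All rational rays land, finitely many at any point. Periodic rays land at repelling or parabolic points. If $c\in\Md$, then every repelling periodic point is the landing point of a periodic ray \cite{MilnorBook,GM}.
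\item[(F2)] If a periodic ray lands at a repelling point, then for all nearby parameters it lands at the continuation of this point \cite[Lemma~B.1]{GM}.
\item[(F3)] The \emph{rational lamination}, i.e., the set of pairs of rational angles whose rays land together, is closed in $(\mathbb Q/\Z)^2$ \cite{Kiwi}.
\item[(F4)] If several rational rays land at a point of odd period $k$, then these are two rays of period $k$, or two rays of period $2k$, or two of period $2k$ and one of period $k$ \cite[Theorem~2.6]{Mukherjee}.
\item[(F5)] If there is a parabolic cycle, then it attracts the critical orbit, all other cycles are repelling, and $J$ is locally connected \cite{Orsay}.
\end{itemize}

For $c\in R(\theta)$, two rational rays land together if and only if their angles have the same itinerary with respect to $\T\sm\sigma^{-1}(\theta)$. This gives (F3) in that case, and it shows that the rational lamination is constant along $R(\theta)$.

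\begin{definition}[Leaves and Sectors]
A \emph{leaf} is an ordered pair $y=(a,b)$ of distinct rational angles whose rays land together. We also write $y$ for the union of the two rays and their landing point. The \emph{arc} $I(y)\subset\T$ is the open counterclockwise arc from $a$ to $b$, and the \emph{sector} $D(y)$ is the corresponding component of $\C\sm y$. We say that $y$ is \emph{oriented towards} the subsets of $D(y)$. For any pair of angles put
\[
(a,b)^*=(b,a)\qquad\text{and}\qquad S(a,b)=(\sigma b,\sigma a).
\]
A leaf $y$ is a \emph{regular preimage} of $x$ if $S^ry=x$ for some $r\ge0$ and none of $y,\dots,S^{r-1}y$ lands at $0$.
\end{definition}

Since $f$ reverses orientation, it locally sends the side $D(y)$ of $y$ to the side $D(Sy)$ of $Sy$. Periods of leaves refer to $S$, convergence of leaves means convergence of angles, and leaves are compared by the lengths of their arcs.

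\begin{lemma}[Pulling Back Leaves]
\label{Lem:Pullback}
Let $y$ be a leaf.
\begin{enumerate}
\item Suppose $v\notin y$. Then $v\notin D(y)$ if and only if each of the $d$ components of $\sigma^{-1}(I(y))$ is the arc of a leaf. In this case, these are all the leaves that $S$ maps to $y$, and their closed sectors map homeomorphically onto $\ovl{D(y)}$.
\item If $v\in D(y)$ and leaves $y_j$ converge to $y$, then $v\in D(y_j)$ for large $j$.
\item If $y$ does not land at $0$, then $Sy$ is a leaf, and a pair $y'$ close to $y$ is a leaf if and only if $Sy'$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $v\notin\ovl{D(y)}$, then $f$ has $d$ inverse branches on this closed sector, which gives the $d$ leaves. If $v\in D(y)$, then the same applies to $y^*$. Both families of pairs cannot consist of leaves: otherwise all $2d$ rays would land at one point, which by rotational symmetry is $0$, so $v\in y$.

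(2) If $v\notin D(y_j)$, then the components of $\sigma^{-1}(I(y_j))$ are arcs of leaves, even if $v\in y_j$. If this holds for infinitely many $j$, then by (F3) it holds for $y$, contradicting (1).

(3) The first claim holds because $f$ is locally injective at the landing point, and then the ``only if'' part is clear. Let $y=(a,b)$, and suppose that $(a_j,b_j)\to y$ and that all $S(a_j,b_j)$ are leaves. The ray at $a_j$ lands together with a ray at some angle $b_j+i/d$, and along a subsequence $i$ is constant. By (F3), the rays at $b$ and $b+i/d$ land together. They differ by a rotation and do not land at $0$, so $i\equiv0 \pmod d$.
\end{proof}

A periodic leaf never contains $v$. So by (1), \emph{the shortest leaf in any cycle of leaves has $v$ in its sector}: otherwise its predecessor would be shorter.

A \emph{polygon} is a domain $U$ bounded by finitely many disjoint leaves, and a \emph{strip} is a polygon bounded by two. The \emph{angle set} $A(U)$ is the intersection of the closed arcs of the boundary leaves, oriented towards $U$. If $v\notin\ovl U$, then $f^{-1}(U)$ consists of $d$ polygons whose closures map homeomorphically. If $v\in U$, then it is a single polygon that maps with degree $d$. In both cases $\sigma$ maps their angle sets onto $A(U)$.

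An \emph{edge} of a closed set $A\subset\T$ with at least two points is a pair $e$ so that $I(e^*)$ is a component of $\T\sm A$. We call $I(e^*)$ the \emph{hole} of $e$.

\begin{lemma}[Shrinking Polygons]
\label{Lem:Polygons}
Let $U_1\subset U\ne\C$ be polygons so that $f^p\colon\ovl{U_1}\to\ovl U$ is a homeomorphism, with inverse $g$, and put $U_j=g^j(U)$. Then $A=\bigcap A(U_j)$ is a finite set of periodic angles whose rays land together. Every edge of $A$ is a limit of boundary leaves of the $U_j$.
\end{lemma}
\begin{proof}
The nested sets $A(U_j)$ consist of a fixed number of arcs whose total length tends to $0$. So $A$ is finite, and $\sigma^p$ maps it injectively into itself. Each hole of $A$ is an increasing union of holes of the $A(U_j)$. Hence each edge is a limit of boundary leaves, and it is a leaf by (F3).
\end{proof}

\begin{definition}[Roots]
A \emph{root} is a periodic leaf $m$ that is shortest in its cycle and so that $I(m)$ contains no angle of any leaf $S^im$.
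\end{definition}

Let $m$ be a root of period $n$, and let $\Gamma$ be the union of the leaves $S^im$. The sector $V=D(m)$ contains $v$ and is disjoint from $\Gamma$. Put $V_n=V$, and for $0\le i<n$ let $V_i$ be the component of $f^{-1}(V_{i+1})$ that has $S^im$ as a boundary leaf. These domains avoid $\Gamma$, so each is contained in $V$ or disjoint from it. Moreover, $V_i\subset V$ forces $S^im=m$. Thus $V_1,\dots,V_{n-1}$ are disjoint from $V$, and with $V'=V_0\subset V$ the map
\[
f^n\colon V'\to V
\]
has degree $d$, with $v$ as its only critical value. The polygon $V'$ has $d$ boundary leaves, one of which is $m$.

\begin{definition}[Renormalization]
We say that $f$ is \emph{renormalizable at $m$} if $f^{jn}(v)\in\ovl{V'}$ for all $j\ge0$. Let $M(m)$ be the set of $c\in\Md$ for which $m$ is a leaf and $f$ is renormalizable at $m$. If $n$ is even, we call $M(m)$ a \emph{little Multibrot set}.
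\end{definition}

If $m$ lands at a repelling point, then truncating $V'$ at an equipotential and thickening it slightly gives a polynomial-like or antipolynomial-like restriction of $f^n$ of degree $d$ \cite[Section~8]{MilnorOrbits}. For $c\in M(m)$ its Julia set is connected, so we have a renormalization in the usual sense.

\begin{lemma}[Escape]
\label{Lem:Escape}
If $f$ is not renormalizable at the root $m$ of period $n$, then there is a regular preimage $y$ of $m$ with $S^{jn}y=m$ for some $j$, so that $v\in D(y^*)$ and $\ovl{I(y^*)}\subset I(m)$.
\end{lemma}
\begin{proof}
Let $V^0=V$, and let $V^{j+1}$ be the preimage of $V^j$ under $f^n\colon V'\to V$. As long as $v\in V^j$, the set $V^{j+1}\subset V^j$ is a polygon whose boundary leaves include $m$ and are regular preimages of $m$. If $v\in V^j$ for all $j$, then $f$ is renormalizable. So there is a first $j$ with $v\notin V^j$. If $v\in\partial V^j$, then $f^{jn}(v)$ is the landing point of $m$, and again $f$ is renormalizable. Hence a boundary leaf $y\ne m$ separates $v$ from $V^j$.
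\end{proof}

\begin{definition}[Flips]
A \emph{flip} is a periodic leaf of odd period. We write $\cO(c)$ for the set of flips of $p_c$. The \emph{flip cycle} of a flip $x$ consists of all $S^ix$ and $S^ix^*$.
\end{definition}

The angles of a flip of period $k$ are interchanged by $\sigma^k$. By (F4), the landing point has period $k$, and any two flips are disjoint or differ only by orientation. In particular, $x^*$ is not an iterate of $x$. The shortest member of a flip cycle is a root. Its arc is contained in one of the two arcs of any member, so \emph{the angles of a flip determine which of its sides contains $v$}.

\begin{lemma}[The Third Ray]
\label{Lem:ThirdRay}
If a flip $x$ is a root and a third rational ray lands at its landing point $z$, then this ray lies in $V=D(x)$.
\end{lemma}
\begin{proof}
Otherwise it cuts $D(x^*)$ into two sectors, which belong to one $S$-cycle. The shortest sector $D$ of this cycle contains $v$, so it is based at another point of the orbit of $z$. Its boundary avoids $\ovl V$, so $D\supset\ovl V\ni z$. Then $D$ contains one of the two sectors at $z$, and that sector is shorter, a contradiction.
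\end{proof}

\section{Approximation by Flips}
\label{Sec:Approx}

\begin{lemma}[Closing Lemma]
\label{Lem:Closing}
Every leaf $x$ of period $q$ has a neighborhood $B\subset\T^2$ with the following property. If $x_0\in B$ is a regular preimage of $x$ with $S^Nx_0=x$, then for large $l$ there are leaves $y_l$ with $S^{N+lq}y_l=y_l$ and $y_l\to x_0$.
\end{lemma}
\begin{proof}
Let $P$ be the local inverse of $S^q$ that fixes $x$, and let $B$ be a small open square centered at $x$. Then $P$ contracts $\ovl B$ into $B$, and it sends leaves to leaves by Lemma~\ref{Lem:Pullback}(3). Likewise, the local inverse $Q$ of $S^N$ with $Q(x)=x_0$ sends leaves near $x$ to leaves. For large $l$, the map $QP^l$ contracts $\ovl B$ into a small neighborhood of $x_0$ in $B$. Its fixed point $y_l$ is a pair of periodic angles and is the limit, as $i\to\infty$, of the leaves $(QP^l)^i(x)$. It is a leaf by (F3).
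\end{proof}

\begin{proposition}[Approximation by Flips]
\label{Prop:Approx}
Let $x=(a,b)$ be a flip that is a root, and let $V=D(x)$.
\begin{enumerate}
\item Every regular preimage $y\subset V$ of $x$ that separates $v$ from $x$ is a limit of flips whose periods tend to $\infty$.
\item The leaf $x$ is a limit of flips outside of $\ovl V$ whose periods tend to $\infty$, and which are flips for every admissible parameter for which $x$ is a leaf.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $k$ be the period of $x$ and $\Gamma$ the union of its iterates. We treat both claims together, with $y=x$ in case (2). Note that any two regular preimages of $x$ or $x^*$ are disjoint or agree up to orientation.

\emph{Step 1: leaves that approach $x$ from outside.}
Let $U$ be the component of $\C\sm\Gamma$ adjacent to $x$ outside of $V$. Pull it back along the orbit of $x^*$. The resulting polygons avoid $\Gamma$, and they avoid $V$ because no iterate of $x^*$ equals $x$. After $k$ steps we obtain a polygon $U_1\subset U$ as in Lemma~\ref{Lem:Polygons}. The set $A$ of that lemma contains $a$ and $b$ and avoids $I(x)$, so $A=\{a,b\}$ by Lemma~\ref{Lem:ThirdRay}. Hence there are boundary leaves
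\[
x_j=(a-\eps_j,\,b+\eps_j')
\]
of the $U_j$ with $\eps_j,\eps_j'\searrow0$. Their orbits avoid $V$, so they are regular preimages of $x$ or $x^*$. Let $N_j$ be the first time at which $x_j$ maps to $x$ or $x^*$. Then $N_j\to\infty$.

\emph{Step 2: a fold near $x$.}
Let $W$ be the component of $f^{-N_j}(V)$ adjacent to $x_j$. For $t<N_j$, the domain $f^t(W)$ avoids $\Gamma$ and is adjacent to a leaf outside of $\ovl V$, so it avoids $V$. Therefore $f^{N_j}\colon W\to V$ has degree $d$ and is branched only over $v$.

Fix a large $i$, and take $j$ much larger. Then $W$ is disjoint from $x$ and $x_i$, so it lies in the strip between them. One of these two leaves is on the same side of $x_j$ as $W$. It is equal to, or separated from $W$ by, a second boundary leaf $x_j'$ of $W$. Thus $x_j'$ also runs across the closed strip between $x$ and $x_i$. No $f^t(W)$ with $t<N_j$ is adjacent to $x$, because the outer side of $x$ never maps to its inner side. Hence
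\begin{equation}
\label{Eq:Avoid}
\text{for $t<N_j$, the leaves $S^tx_j$ and $S^tx_j'$ have no angle in $[a,b]$.}
\end{equation}

Let $D\subset V$ be the side of $y$ that contains $v$. Its preimage in $W$ is a polygon with $d$ boundary leaves, one next to each boundary leaf of $W$ (or equal to it, if $y=x$). The two that are next to $x_j$ and $x_j'$ run across the strip, and the preimage of $D$ lies between them. So if both are oriented like $x$, then $S^{N_j}$ maps one of them to $y$ and the other to $y^*$. Let $x_0$ be the one that maps to $y$.

\emph{Step 3: closing with odd period.}
As $i$ is large, $x_0$ lies in the neighborhood $B$ of Lemma~\ref{Lem:Closing} and is not periodic. It is a regular preimage of $x$, say $S^Nx_0=x$. Since $k$ is odd, $N+lk$ is odd for every second $l$, and for these $l$ the leaves $y_l$ are flips. They converge to the non-periodic leaf $x_0$, so their periods tend to $\infty$. The flips $S^{N_j}y_l$ converge to $y$. This proves (1).

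\emph{Step 4: persistence.}
Let $y=x$ and $N=N_j$. Call an iterated preimage of $x$ or $x^*$ \emph{free} if it is a leaf and no leaf on its orbit has an angle in $I(x)$. For such a leaf, the angles determine which side contains $V$, and hence $v$. By Lemma~\ref{Lem:Pullback}(1) and induction, a free leaf is a leaf for every parameter for which $x$ is a leaf.

Let $B^+$ be the set of pairs $(a-\eps,b+\eps')\in B$ with $\eps,\eps'\ge0$. The map $P$ from the proof of Lemma~\ref{Lem:Closing} preserves $B^+$, and for small $B$ the intermediate iterates stay close to $Sx,\dots,S^{k-1}x$, away from $[a,b]$. By \eqref{Eq:Avoid}, the map $Q$ sends pairs near $x$ into $B^+$, with intermediate iterates away from $[a,b]$. So for large $l$ all the leaves $(QP^l)^i(x)$ are free. Thus $y_l$ and $S^Ny_l$ are limits of free leaves, and (2) follows from (F3).
\end{proof}

\section{Gaps and Combinatorics}
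\label{Sec:Gaps}

We now ask how much of the dynamics is determined by the flips. Call a flip cycle \emph{exceptional} if it lands at a parabolic cycle or at a cycle that the critical orbit hits. There is at most one such flip cycle. Choose a set $E$ obtained from $\cO(c)$ by deleting finitely many flip cycles, including the exceptional one. By Proposition~\ref{Prop:Approx}(2), every flip is a limit of flips in $E$.

Let $\cF$ be the set of all leaves that some iterate of $S$ maps into $E$. Any two of them are disjoint or differ only by orientation, and none meets the orbit of $0$.

\begin{definition}[Markers and Gaps]
A \emph{marker} is a point of $\C$ that is on no leaf of $\cF$, or a one-sided angle $t^+$ or $t^-$. Each marker lies on a definite side of each leaf of $\cF$, and $f$ acts on markers, with $f(t^\pm)=(\sigma t)^\mp$. Write $\xi\sim\eta$ if no leaf of $\cF$ separates $\xi$ from $\eta$. The \emph{gap} of $\xi$ is the non-empty compact set
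\[
G(\xi)=\bigcap\bigl\{\ovl{I(y)}:\ y\in\cF,\ \xi\in D(y)\bigr\}.
\]
We say that $f$ has \emph{gap period} $n$ if $n\ge1$ is minimal with $f^n(v)\sim v$. If there is no such $n$, then $f$ is \emph{aperiodic}.
\end{definition}

If $\cF=\emptyset$, then all gaps equal $\T$ and the gap period is $1$.

\begin{lemma}[Dynamics of Gaps]
\label{Lem:Gaps}
\leavevmode
\begin{enumerate}
\item If $\xi\sim\eta$, then $f\xi\sim f\eta$. If $\xi\not\sim0$, then there is a $y\in\cF$ with $\xi\in D(y)$ and $v\notin D(Sy)$; so $f\xi\not\sim v$, and $\sigma$ is injective on $\ovl{I(y)}\supset G(\xi)$.
\item We have $\sigma(G(\xi))=G(f\xi)$ and $G(0)=\sigma^{-1}(G(v))$.
\item Every edge of a gap is a limit of leaves of $\cF$. If its angles are rational, it is a leaf.
\end{enumerate}
\end{lemma}
\begin{proof}
The preimage of a leaf of $\cF$ consists of $d$ leaves of $\cF$. These cut the plane into a polygon containing $0$ and $d$ sectors that map homeomorphically. This gives (1). For (2), take the polygon around $f\xi$ cut out by a finite subset of $\cF$. The component of its preimage around $\xi$ has an angle set that maps onto the original one. Now let the finite subset exhaust $\cF$. For (3), the arcs $I(y^*)$ with $y\in\cF$ and $\xi\in D(y)$ are nested or disjoint, so each hole is an increasing union of them; then use (F3).
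\end{proof}

\begin{lemma}[Flips Determine the Critical Value Gap]
\label{Lem:SameGap}
The gap $G(v)$ and the gap period do not depend on the choice of $E$. If $\cO(c)=\cO(c')$ and the same set $E$ is used for $c$ and $c'$, then both have the same $\cF$, the same gap $G(v)$, and the same gap period (or both are aperiodic).
\end{lemma}
\begin{proof}
Let $E'$ be a second choice, giving $\cF'$, and let $y\in\cF'$ with $v\in D(y)$. Then $y$ is a regular preimage of a limit of flips in $E$. By Lemma~\ref{Lem:Pullback}(3) and (2), it is a limit of leaves $y_j\in\cF$ with $v\in D(y_j)$. Hence the gap $G(v)$ defined by $E$ lies in $\ovl{I(y)}$. By symmetry, the two gaps agree.

If $f^n(v)\sim v$, then $\sigma^n$ maps $G(v)$ onto itself so that each point has at least $d$ preimages; thus $G(v)$ is infinite. Conversely, if $G(v)$ is infinite and $\sigma^nG(v)=G(v)$, then $f^n(v)\sim v$, because inequivalent markers have at most two angles in common. So $G(v)$ determines the gap period.

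Now let $\cO(c)=\cO(c')$. We show by induction on $r$ that the leaves mapped into $E$ by $S^r$ are the same for $c$ and $c'$, and that the critical value is on the same side of each. By Lemma~\ref{Lem:Pullback}(1), both statements for $r$ imply the first one for $r+1$. So let $y$ be a common leaf of this kind, and let $x$ be the root of the flip cycle onto which it maps. If $y$ is not inside $D(x)$, then for both parameters $v$ is on the side that contains $D(x)$.

Otherwise, orient $y$ so that $\ovl{I(y)}\subset I(x)$, and suppose that $v\in D(y)$ for $c$. By Proposition~\ref{Prop:Approx}(1) and Lemma~\ref{Lem:Pullback}(2), $y$ is a limit of flips $y_j$ with $v\in D(y_j)$ for $c$. These are flips for $c'$ too, with the critical value on the same side. Lemma~\ref{Lem:Pullback}(2) then excludes $v\in D(y^*)$ for $c'$. The same argument applies with $c$ and $c'$ interchanged.
\end{proof}

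\begin{proposition}[The Aperiodic Case]
\label{Prop:Aperiodic}
If $f$ is aperiodic, then all cycles are repelling, and the rational lamination is determined by the set $\cF$ of pairs of angles. If moreover $c\in\Md$, then every periodic point $z$ of even period lies in polygons $U_j$, bounded by leaves of $\cF$, so that $K\cap\ovl{U_j}$ shrinks to $z$.
\end{proposition}
\begin{proof}
Let $\xi$ be a marker with $f^p\xi=\xi$ and $p$ even. No iterate of $\xi$ is equivalent to $v$, since otherwise $f^p(v)\sim v$. Choose a finite forward invariant subset of $\cF$ that separates all these iterates from $v$, and let $U$ be the polygon that it cuts out around $\xi$. The pull-backs of $U$ along the orbit of $\xi$ avoid this finite set of leaves, so their closures avoid $v$. We obtain $U_1\subset U$, an inverse branch $g$, and a finite set $A\supset G(\xi)$ as in Lemma~\ref{Lem:Polygons}.

If $\xi=z$ is a point, then $g\colon U\to U$ fixes $z$ and is not surjective, so $z$ is repelling by the Schwarz Lemma. Periodic points on leaves of $\cF$ have odd period and are repelling by the choice of $E$. So all cycles are repelling.

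If $c\in\Md$ and $z$ has even period, then a periodic ray lands at $z$, and its angle is in $A$. So all rays with angles in $A$ land at $z$, and none of them is on $\partial U$. Hence for large $j$ the set $K\cap\ovl{U_j}$ is a compact subset of $U$, and its images under $g^i$ shrink to $z$.

Now take $\xi=t^\pm$. The gap $G(t^\pm)$ contains $t$. It is a finite set of rational angles if $t$ is periodic, and hence for all rational $t$ by Lemma~\ref{Lem:Gaps}(2). By Lemma~\ref{Lem:Gaps}(3), its rays land together. Conversely, let $(a,b)$ be a leaf so that no rational ray in its sector has the same landing point. Then no leaf has exactly one angle in the open arc from $a$ to $b$, so $a^+\sim b^-$ and $b\in G(a^+)$. Therefore the rational lamination is the equivalence relation generated by the sets $G(t^\pm)$ with $t$ rational, and these depend only on $\cF$.
\end{proof}

\begin{proposition}[The Periodic Case]
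\label{Prop:Periodic}
Suppose that $\cO(c)\neq\emptyset$ and that $f$ has gap period $n$. Then $n\ge2$, a shortest edge $m$ of $G(v)$ is a root of period $n$, and $f$ is renormalizable at $m$.
\end{proposition}
\begin{proof}
Put $G_i=G(f^iv)$, with indices modulo $n$. These are infinite proper subsets of $\T$. We have $G_{n-1}=\sigma^{-1}(G_0)$; this excludes $n=1$, because iterated preimages of any angle are dense. For $0\le i\le n-2$, Lemma~\ref{Lem:Gaps} shows that $\sigma\colon G_i\to G_{i+1}$ is a bijection that reverses the cyclic order. So $S$ maps edges of $G_i$ to edges of $G_{i+1}$, for all $i$.

Let $m$ be shortest among the edges of all these gaps, say an edge of $G_i$. For $j\neq i$, choose $y\in\cF$ with $f^iv\in D(y)$ and $f^jv\in D(y^*)$. The arc $I(y^*)$ lies in a hole of $G_i$. This must be the hole of $m$, since otherwise $G_j$ would lie in a proper subarc of $\ovl{I(m)}$ and have a shorter edge. If $i\ne0$, take $j=0$. Then $v\notin D(y)$, so by Lemma~\ref{Lem:Pullback}(1) the gap $G_{i-1}$ lies in an arc of length $|I(m)|/d$, which is impossible. Hence $m$ is an edge of $G_0$, and
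\begin{equation}
\label{Eq:Hole}
G_1,\dots,G_{n-1}\subset\ovl{I(m^*)}.
\end{equation}

Let $e_i=S^im$, and suppose that $e_n\neq m$. We claim that for $0\le i<n$, $\sigma$ maps the hole of $e_i$ homeomorphically onto that of $e_{i+1}$. This is clear for $i=n-1$. Suppose that it fails for some largest $i\le n-2$, and take $y$ as in Lemma~\ref{Lem:Gaps}(1) for $\xi=f^iv$. Then the hole of $e_i$ is not contained in $I(y)$, so it contains $I(y^*)$. Hence the hole of $e_{i+1}$ contains $I(Sy^*)$, and its closure contains $G_0$. It follows that the closed hole of $e_n$ contains the infinite set $G_{n-i-1}$, and \eqref{Eq:Hole} gives $e_n=m$. This contradiction proves the claim. But the claim makes the hole of $e_n$ longer than the hole of $m$, which is the longest. Therefore $S^nm=m$.

So $m$ is a leaf by Lemma~\ref{Lem:Gaps}(3), and \eqref{Eq:Hole} shows that it is a root of exact period $n$. If $f$ is not renormalizable at $m$, take $y$ as in Lemma~\ref{Lem:Escape}. Since $m$ is a limit of leaves of $\cF$, so is $y$, by Lemma~\ref{Lem:Pullback}(3). Lemma~\ref{Lem:Pullback}(2) now gives $G_0\subset\ovl{I(y^*)}\subset I(m)$. This is absurd, because $G_0$ contains the endpoints of $I(m)$.
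\end{proof}

If the gap period $n$ is even, we have thus found a little Multibrot set. If it is odd, we can say more. For $n>1$, let $f^n\colon V'\to V$ be the map associated with $m$. For $n=1$, put $V'=V=\C$.

\begin{proposition}[Odd Gap Period]
\label{Prop:Odd}
Suppose that $f$ has odd gap period $n$. Then $f^n$ has a non-repelling fixed point in $\ovl{V'}$, or $f$ is renormalizable at a root of period $2n$ that lands at a fixed point of $f^n$ in $\ovl{V'}$.
\end{proposition}
\begin{proof}
The fixed points of $f^n$ in $\ovl{V'}$ have exact period $n$, because $V_1,\dots,V_{n-1}$ are disjoint from $V$. Suppose that they are all repelling. Thicken $V'$ to the domain of an antipolynomial-like map without further fixed points (for $n=1$, take a large disk). Along its boundary, $f^n(z)-z$ has winding number $-d$, and each repelling fixed point of an antiholomorphic map contributes $-1$. So there are exactly $d$ fixed points.

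\emph{Step 1: a root of period $2n$.}
If $n=1$, there are $d+1$ fixed rays, so two of them land at one point $z$. If $n>1$, then $m$ is a flip, and each of the $d$ arcs of $A(V')$ is mapped by $\sigma^n$ onto $\ovl{I(m)}$. Each of them thus contains an angle of $I(m)$ that is fixed by $\sigma^n$. Two of these $d$ rays land together, or one lands together with $m$; again call the landing point $z$.

By (F4), there are two possibilities. Either exactly two rays land at $z$, both of period $n$, or else $m$ and exactly one further ray land at $z$. In both cases $S^n$ interchanges two sectors between consecutive rays at $z$, and at least one of these lies in $V$. Let $x$ be the shortest leaf in their $S$-cycle, which has period $2n$. The sector $D(x)$ contains no other point of the orbit of $z$, since it would then contain a shorter sector of the cycle. So $x$ is a root.

For $n>1$, the leaf $x$ is shorter than $m$. The rays landing at the other points of the orbit of $z$ lie outside of $V$, so if $x$ landed there, then $D(x)\ni v$ would contain $V$. Hence $x$ lands at $z$, and $I(x)\subset I(m)$.

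\emph{Step 2: escape produces flips.}
Suppose that $f$ is not renormalizable at $x$. Take $y$ as in Lemma~\ref{Lem:Escape}, with $S^{2nj}y=x$. Let $D(y')\subset D(y^*)$ be the sector between consecutive rational rays at the landing point of $y$ that contains $v$. Then $S^{2nj}y'$ is either $S^nx$ or, in the case of three rays, $m^*$. We claim that $y'$ is a limit of flips whose periods tend to $\infty$. If $S^{2nj}y'=m^*$, this is Proposition~\ref{Prop:Approx}(1).

Otherwise $S^{2nj+n}y'=x$. The closed strip between $x$ and $y'$ does not contain $v$, so it pulls back homeomorphically, under the degree $d$ return map of the root $x$, to a strip adjacent to $x$. The two arcs of its angle set are contracted by the factor $d^{-2n}$ towards the angles of $x$. So the new strip lies in the old one, and we can repeat the pull-back. This gives regular preimages $x_0$ of $y'$, arbitrarily close to $x$, with $S^{2ni}x_0=y'$ for some $i$. Then $S^Nx_0=x$ for the odd number $N=2ni+2nj+n$. Lemma~\ref{Lem:Closing} with $q=2n$ yields flips that converge to the non-periodic leaf $x_0$. Their images under $S^{2ni}$ prove the claim.

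All but finitely many of these flips are in $E$, so Lemma~\ref{Lem:Pullback}(2) gives $G(v)\subset\ovl{I(y')}\subset I(x)$. This is a contradiction: for $n=1$ we have $G(v)=\T$, and for $n>1$ the gap $G(v)$ contains the angles of $m$.
\end{proof}

\section{Parabolic Perturbations}
\label{Sec:Perturbations}

In this section we let the parameter vary.

\begin{lemma}[Flips Pass to Limits]
\label{Lem:Limits}
Let $c_j$ be admissible parameters with $c_j\to c\in\Md$. If $x\in\cO(c_j)$ for all $j$, then $x\in\cO(c)$. If $\cO(c_j)$ is independent of $j$, then it equals $\cO(c)$.
\end{lemma}
\begin{proof}
We may assume that $x$ is a root. By Proposition~\ref{Prop:Approx}(2), it is a limit of pairs of unbounded periods that are flips for all $c_j$. For $c$, all but finitely many of their rays land at repelling points, by (F1) and (F5). By (F2), all but finitely many of the pairs are therefore flips for $c$, and so is $x$ by (F3).

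For the second claim, (F2) shows that every flip of $c$ with repelling landing point lies in $\cO(c_j)$. The remaining flips of $c$ are limits of these, so (F3) applies again.
\end{proof}

\begin{lemma}[Persistent Non-Repelling Cycles]
\label{Lem:Persistent}
Let $Y\subset\Md$ be connected, and suppose that every $c\in Y$ has a non-repelling cycle of period at most $p$. Then $\cO(c)$ is constant on $Y$.
\end{lemma}
\begin{proof}
By (F5), all flips of period greater than $p$ land at repelling points. The set of $c\in Y$ for which a given such pair is a flip is thus open by (F2), and it is closed by Lemma~\ref{Lem:Limits}. All other flips are limits of these.
\end{proof}

We recall some facts from \cite[Sections~2--4]{HS}. Let $p_{c_0}$ have a parabolic point $z$ of odd period $k$. As a fixed point of $f^{2k}$, it has multiplicity $2$ (\emph{simple}) or $3$ (\emph{double}). In the simple case, $c_0$ is on a parabolic arc in the boundary of a hyperbolic component $\cH$ of period $k$. This arc is the \emph{root arc} if two rays land at $z$. There are univalent maps $\Pin$ on $\{\Re w>0\}$ and $\Pout$ on $\{\Re w<0\}$, onto an attracting and a repelling petal, that satisfy
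\begin{equation}
\label{Eq:Fatou}
f^k(\Phi(w))=\Phi(\ovl w+1/2)
\end{equation}
wherever both sides are defined. The imaginary part of $w$ is the \emph{Ecalle height}; it extends to the whole attracting basin, and we measure the height of $v$ at the point $z$ on the boundary of its Fatou component.

Let $\gamma$ be a path with $\gamma(0)=c_0$ and $\gamma(s)\notin\ovl\cH$ for $s>0$. The theory of perturbed Fatou coordinates (\cite[Section~4]{HS}, \cite{Shishikura}) gives, for small $s>0$, holomorphic maps $\Phi_s$ on vertical strips $\{0<\Re w<L(s)\}$ that satisfy \eqref{Eq:Fatou} for $p_{\gamma(s)}$. Both $L(s)$ and $\Phi_s$ depend continuously on $s$, and as $s\searrow0$,
\begin{equation}
\label{Eq:Convergence}
L(s)\to\infty,\qquad \Phi_s\to\Pin,\qquad \Phi_s(L(s)+\cdot\,)\to\Pout
\end{equation}
locally uniformly. That $L(s)$ is real expresses the fact that the transit map preserves Ecalle heights.

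Let $\omega=e^{2\pi i/(d+1)}$. For even $d$, the \emph{axes} are the set $\cX=\Md\cap\bigcup_j\omega^j\R$. This is a union of segments through $0$, because $p_c$ acts on $\R$ as $x^d+c$ for real $c$. For odd $d$, put $\cX=\{0\}$.

\begin{theorem}[{Inou and Mukherjee \cite[Theorem~1.2]{IM}}]
\label{Thm:IM}
Let $\cH$ be a hyperbolic component of odd period, and let $c_0$ be the parameter on its root arc for which the critical value has Ecalle height zero. If there is a path $\gamma$ with $\gamma(0)=c_0$ and $\gamma(s)\in\Md\sm\ovl\cH$ for $s>0$, then $d$ is even and $c_0\in\cX$.
\end{theorem}

To apply this theorem, we have to show that a path can lose a flip only in this way, and not at a cusp or at another Ecalle height.

\begin{theorem}[Flips Change Only on the Axes]
\label{Thm:Change}
Let $\gamma\colon[0,1]\to\Md$ be a path, and suppose that $x$ is a flip for $c_0=\gamma(0)$ but for no $\gamma(s)$ with $s>0$. Then $d$ is even and $c_0\in\cX$.
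\end{theorem}
\begin{proof}
We may assume that $x=(a,b)$ is a root; let $k$ be its period and $V=D(x)$. By (F2), its landing point $z$ for $c_0$ is parabolic. Write $F_s=p_{\gamma(s)}^{2k}$.

\emph{Step 1: the parabolic point is simple.}
Otherwise, $F_s$ has three fixed points near $z$, counted with multiplicity. Suppose that they are all repelling. Then they are distinct, and their indices $1/(1-\rho)$ have real parts less than $1/2$, where $\rho$ is the multiplier. The map $p_{\gamma(s)}^k$ acts on them as an involution and fixes one, so one multiplier is real and slightly greater than $1$. Its index is close to $-\infty$. For small $s$ this is impossible, because the sum of the three indices tends to the finite index of $z$. So every $\gamma(s)$ with small $s$ has a non-repelling cycle of period at most $2k$, which contradicts Lemma~\ref{Lem:Persistent}.

Thus $c_0$ is on the root arc of a component $\cH$ of period $k$. By Lemma~\ref{Lem:Persistent}, $x$ is a flip throughout $\ovl\cH$, so $\gamma(s)\notin\ovl\cH$ for $s>0$. By Theorem~\ref{Thm:IM}, it remains to show that the Ecalle height $h$ of $v$ is zero. Let $\Omega\subset V$ be the Fatou component containing $v$. The only point of the parabolic cycle in $\ovl V$ is $z$, so $\Omega$ contains the attracting petal of $z$.

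\emph{Step 2: the outgoing lines at heights $\pm h$ lie in $K$.}
For some $r$ and small $s>0$ we can write $F_s^r(\gamma(s))=\Phi_s(w_s)$, where $w_s$ is continuous and tends to a point of height $h$ as $s\searrow0$. Let $\Re\zeta<0$ and $\Im\zeta=h$. By the intermediate value theorem, there are $s_j\to0$ with $\Re w_{s_j}+j=L(s_j)+\Re\zeta$. The points $\Phi_{s_j}(w_{s_j}+j)$ are on bounded critical orbits and converge to $\Pout(\zeta)$. Hence $\Pout(\zeta)\in K$. The claim for $-h$ follows from \eqref{Eq:Fatou}.

The two rays of $x$ project to disjoint essential simple closed curves in the outgoing cylinder $\C/\Z$. These are interchanged by $\iota(w)=\ovl w+1/2$. They cut the cylinder into three annuli; $\iota$ preserves the middle one and interchanges the two outer ones. Points of large positive or negative height are in $\Omega$. So the outer annuli correspond to $V$, and the middle one to $D(x^*)$. The circles at heights $\pm h$ avoid the two curves, which leaves two cases.

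\emph{Step 3: both circles lie in the middle annulus.}
Then the curves $u\mapsto\Pout(u\pm ih)$, for $u\ll0$, lie in $K\cap D(x^*)$ and tend to $z$. By Proposition~\ref{Prop:Approx}(2), there are leaves $y_j\to x$ outside of $\ovl V$. Since $J$ is locally connected, the part of $K$ between $x$ and $y_j$ shrinks to $z$. So both curves cross $y_j$ for large $j$, and they can do so only at its landing point. As $\Pout$ is injective, $h=0$.

\emph{Step 4: the circles lie in the outer annuli.}
In this case $h\neq0$, and the heights along both rays have absolute value less than some $h'<|h|$. We will show that $x$ is a leaf for $\gamma(s)$ with small $s>0$, which is a contradiction.

The critical values of $F_0\colon\Omega\to\Omega$ have heights $\pm h$. By pulling back, $\Pin$ thus extends to a holomorphic map from $\{|\Im w|<|h|\}$ to $\Omega$ that satisfies \eqref{Eq:Fatou} and avoids the critical points of $F_0$. The images of the rectangles $\{-j\le\Re w\le-j+1,\ |\Im w|\le h'\}$ have bounded hyperbolic diameter in $\Omega$ and leave every compact subset. So their Euclidean diameters tend to $0$. Consecutive images are adjacent and related by $F_0$, so their accumulation set is connected and consists of fixed points. Hence they converge to one fixed point $z'\in\partial\Omega$ of $F_0$.

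If $z'=z$, then the end of the curve $\Pin(\R)$ would project to a connected $\iota$-invariant subset of the outgoing cylinder that avoids both rays. This subset would lie in the middle annulus, although $\Pin(\R)\subset V$. So $z'\neq z$, and $z'$ is repelling by (F5). Choose a disk around $z'$ on which, for all small $s$, an inverse branch of $F_s$ is a contraction, with fixed point $z'(s)$.

For small $s$, by \eqref{Eq:Convergence}, the finitely many pull-backs that carry $\Pin$ into this disk can also be performed for $\Phi_s$. After that we use the contracting branch. This extends $\Phi_s$ to $\{\Re w<L(s),\ |\Im w|<h'\}$, with $F_s(\Phi_s(w-1))=\Phi_s(w)$ and with $\Phi_s(w)\to z'(s)$ as $\Re w\to-\infty$.

Compact pieces of rays depend continuously on the parameter. So a fundamental segment of the ray at angle $a$ for $\gamma(s)$ has the form $\Phi_s\circ\alpha$, where $\alpha$ is a curve in this half-strip from some $w$ to $w-1$. The curves $\Phi_s\circ(\alpha-j)$ are its successive lifts under $F_s$, so they form the rest of the ray. Thus the ray lands at $z'(s)$. The same holds for the ray at angle $b$, so $x$ is a leaf for $\gamma(s)$.
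\end{proof}

\section{Path Components}
\label{Sec:Paths}

\begin{definition}[Clusters and Classes]
\label{Def:Clusters}
A \emph{cluster} is a set of one of two kinds.
\begin{itemize}
\item A little Multibrot set $M(m)$, where $m$ is a root of even period.
\item For a root $m$ of odd period $n$, the set of $c\in M(m)$ for which $f^n$ has a non-repelling fixed point in $\ovl{V'}$, or $f$ is renormalizable at a root of period $2n$ that lands at a fixed point of $f^n$ in $\ovl{V'}$. We include the \emph{main cluster}, defined in the same way with $n=1$, $M(m)=\Md$ and $V'=\C$.
\end{itemize}
A \emph{combinatorial class} is the set of all $c\in\Md$ with a given rational lamination.
\end{definition}

Every parameter in a cluster of the second kind has a non-repelling cycle of period $n$ or lies in a little Multibrot set of period $2n$. For the geometry of the corresponding period-doubling bifurcations, which we do not need, see \cite{MNS}.

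We call $c$ \emph{finitely} or \emph{infinitely renormalizable} according to the polynomial $p_c^2$; the first case includes non-renormalizable maps.

\begin{theorem}[{Kozlovski and van Strien \cite[Theorems~1.1 and~1.2]{KvS}}]
\label{Thm:KvS}
Suppose that two monic centered polynomials of the same degree have connected Julia sets, only repelling cycles, and the same rational lamination. If one of them is finitely renormalizable, then they are affinely conjugate.
\end{theorem}

The cited theorems give a quasiconformal conjugacy and the absence of invariant line fields on the Julia set. As usual, the conjugacy can be made conformal on the basin of infinity, and it is then affine. Note that $p_c^2(z)=(z^d+\ovl c)^d+c$ is monic and centered and determines $c$, so only finitely many of these maps are in one affine conjugacy class.

For $c\in\Md$, put
\[
Z(c)=\{c'\in\Md:\ \cO(c')=\cO(c)\}.
\]

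\begin{theorem}[Paths in Multicorns]
\label{Thm:Main}
For each $d\ge2$, the sets $Z(c)$ form a partition of $\Md$ into compact sets with the following properties.
\begin{enumerate}
\item Each $Z(c)$ is contained in a cluster, or is a combinatorial class in which all cycles are repelling. In the second case it is finite, unless all its members are infinitely renormalizable.
\item Every path in $\Md$ that meets the axes at most at its endpoints lies in a single set $Z(c)$.
\item Every path component of $\Md$ that does not contain $0$ lies in a single set $Z(c)$. The path component of $0$ lies in $\bigcup_{c\in\cX}Z(c)$; for odd $d$, it lies in the main cluster.
\end{enumerate}
\end{theorem}
\begin{proof}
Compactness follows from Lemma~\ref{Lem:Limits}.

(1) By Lemma~\ref{Lem:SameGap}, the gap $G(v)$ and the gap period are constant on $Z(c)$. If there is a gap period, then Propositions~\ref{Prop:Periodic} and~\ref{Prop:Odd} place all of $Z(c)$ in one cluster. Otherwise, Lemma~\ref{Lem:SameGap} and Proposition~\ref{Prop:Aperiodic} show that any two members of $Z(c)$ have the same rational lamination and only repelling cycles. Conversely, the rational lamination determines the flips, so $Z(c)$ is a combinatorial class. The last claim is Theorem~\ref{Thm:KvS}.

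(2) Let $\gamma\colon[0,1]\to\Md$ be such a path. Suppose that $x$ is a flip for $\gamma(s_1)$ but not for $\gamma(s_2)$, where $s_1,s_2\in(0,1)$. The set of $s$ for which $x$ is a flip is closed by Lemma~\ref{Lem:Limits}. Let $s_0$ be its point between $s_1$ and $s_2$ that is nearest to $s_2$. Theorem~\ref{Thm:Change}, applied to the subpath from $s_0$ to $s_2$, gives $\gamma(s_0)\in\cX$, a contradiction. So $\cO(\gamma(s))$ is constant on $(0,1)$, and by Lemma~\ref{Lem:Limits} on $[0,1]$.

(3) The set $\cX$ is path connected and contains $0$, so all other path components avoid it, and (2) applies. For a path that ends at $0$, apply (2) up to the first time that it meets $\cX$. Finally, $\cO(0)=\emptyset$, so $Z(0)$ lies in the main cluster.
\end{proof}

\begin{corollary}[Hyperbolic Components of All Periods]
If two hyperbolic components can be joined by a path in $\Md$, then they lie in a common cluster, or both lie in clusters that meet the axes.
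\end{corollary}
\begin{proof}
By Lemma~\ref{Lem:Persistent}, each hyperbolic component lies in one set $Z(c)$. This set contains maps with attracting cycles, so it is contained in a cluster. Now use Theorem~\ref{Thm:Main}(3).
\end{proof}

\begin{corollary}[One-Point Path Components]
\label{Cor:Points}
Let $c\in\Md\sm\cX$ be finitely renormalizable with only repelling cycles, and suppose that $c$ is not in a little Multibrot set. Then the path component of $c$ is $\{c\}$. In particular, this holds for all Misiurewicz parameters outside of the axes and the little Multibrot sets.
\end{corollary}
\begin{proof}
The parameter $c$ is in no cluster, so $Z(c)$ is finite. A path that starts at $c$ stays in $Z(c)$ up to and including the first time that it meets $\cX$. So it is constant up to that time; hence it never meets $\cX$, and it is constant.
\end{proof}

These parameters are the typical ones, as seen from the outside of $\Md$.

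\begin{theorem}[Almost Every Ray Lands at a Path Component]
\label{Thm:AlmostEvery}
Suppose that $\theta$ has a dense orbit under $\sigma$; such angles form a residual set of full Lebesgue measure. Then the parameter ray $R(\theta)$ lands at a point $c$, and $\{c\}$ is a path component of $\Md$. In particular, $\Md$ has uncountably many path components that are single points.
\end{theorem}
\begin{proof}
Consider first a parameter on $R(\theta)$. It is admissible, all its cycles are repelling, and $\theta\in G(v)$. If it had a gap period, then by Propositions~\ref{Prop:Periodic} and~\ref{Prop:Odd} it would be renormalizable at some root $m$, say of period $n$. The $\sigma^n$-orbit of $\theta$ would then stay in $\ovl{I(m)}$. But a proper closed $\sigma^n$-invariant subset of $\T$ is nowhere dense, and so are its images under $\sigma$. This contradicts the choice of $\theta$, so the parameter is aperiodic.

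Now let $c$ be an accumulation point of $R(\theta)$. By Lemma~\ref{Lem:Limits}, it has the same flips as the parameters on the ray, so all accumulation points lie in $Z(c)$. By Lemma~\ref{Lem:SameGap}, $f=p_c$ is aperiodic and $\theta\in G(v)$. So $Z(c)$ is a combinatorial class with only repelling cycles, and $K=J$.

We claim that the critical orbit is dense in $J$. Let $z$ be a periodic point of even period, and take polygons $U_j$ around $z$ as in Proposition~\ref{Prop:Aperiodic}. For each $j$, some $\sigma^i\theta$ is in the interior of $A(U_j)$. Since $\sigma^i\theta\in G(f^iv)$, it follows that $f^i(v)\in K\cap U_j$. So $z$ is in the closure of the critical orbit. Periodic points of even period are dense in $J$, which proves the claim.

The small Julia set of a renormalization is a periodic compact proper subset of $J$. It is therefore nowhere dense in $J$, as are its finitely many images, and their union cannot contain a dense orbit. Hence $c$ is not renormalizable, and $Z(c)$ is finite. The accumulation set of the ray is connected, so the ray lands at $c$.

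We have $c\notin\cX$. Otherwise the critical orbit would lie on a line, so $J$ would be a segment; then $f^2$ would be conjugate to a Chebyshev polynomial up to sign, with finite critical orbits. As in Corollary~\ref{Cor:Points}, the path component of $c$ is $\{c\}$.

Finally, all such angles $\theta$ with landing point $c$ lie in the gap $G(v)$ of $p_c$. Since $f$ is aperiodic, Lemma~\ref{Lem:Gaps} shows that every iterate of $\sigma$ is injective on this gap, so it has measure zero. Countably many landing points thus cannot account for almost all angles.
\end{proof}

\section{Further Remarks}
\label{Sec:Further}

The axes and the clusters cannot be omitted from Theorem~\ref{Thm:Main}. This is clear for the axes and for hyperbolic components, and clusters contain many more paths. For $d=2$, Inou \cite[Theorem~4.4]{Inou}, building on \cite{IK}, showed that the renormalization locus of every primitive center of even period is homeomorphic to the Mandelbrot set. So it contains copies of all the arcs mentioned in the introduction.

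One would like to know the path components exactly. The natural conjecture is that they are the maximal clusters, with those that meet the axes joined to the axes, together with single points. Theorem~\ref{Thm:Main} falls short of this in two respects.

First, we do not prove that clusters are path connected. In view of Inou's theorem, for $d=2$ this is tied to path connectivity of the Mandelbrot set, which as far as we know is open. Second, we do not exclude paths within a combinatorial class of infinitely renormalizable maps outside of the clusters. It would suffice to know that these classes are points. That is the antiholomorphic analogue of the rigidity conjecture for primitive renormalization, of which only special cases are known even for quadratic polynomials; see \cite{Dudko,KKL}.

\end{document}
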